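\documentclass[reqno,a4paper]{amsart}

\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}

\begin{document}
\title[A short proof of irredundant axiomatisability]{A short proof that a finite monoid can have an infinite irredundant identity basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Jackson's theorem that some finite nilpotent monoid has an infinite irredundant basis of monoid identities is given a short proof, which bounds the size of the necessary isoterms instead of listing them.
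\end{abstract}
\maketitle

\section{Introduction}

A system of identities is \emph{irredundant} if none of its members follows from the others. Every finite basis contains an irredundant one, but a finite algebra without a finite basis may or may not have an irredundant basis. Both possibilities occur among finite semigroups~\cite{J05a,L15}, and infinite irredundant bases are also known for finite involution semigroups~\cite{L16}. In the monoid signature $\{\,\cdot\,,1\}$ a substitution may erase letters. A long identity then has many more short consequences, and irredundancy is harder to arrange.

\begin{problem}[{\cite[page~421]{J05a}}]
Can the monoid identities of a finite monoid have an infinite irredundant basis?
\end{problem}

Jackson~\cite{J15} answered this positively. He gave an infinite irredundant system~$\Sigma$ and proved that it is a basis for a finite nilpotent monoid $\bM(\sV)$ built from a set~$\sV$ of 37 words. His proof, the only one we know of, checks these words individually. It then establishes the basis property through three reductions, eight claims and an induction with three cases.

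Section~3 solves the problem with the same system~$\Sigma$, but without the list or the case analysis. The monoid is built from \emph{all} isoterms for~$\Sigma$ in 13 letters, so it satisfies~$\Sigma$ automatically. What has to be shown is that, when $\Sigma$ does not allow two letters of a word to be interchanged, the reason is visible on a bounded number of letters. The new step is Lemma~\ref{lem:bound}: an obstruction involves at most four letters, and it survives the deletion of everything except these letters and their right-hand neighbours.

This monoid is much larger than $\bM(\sV)$. So that no part of Jackson's result is lost, Section~4 deduces from the same lemmas that $\Sigma$ is also a basis for $\bM(\sV)$. That section is not needed for the solution of the problem.

Several ingredients are borrowed. The system~$\Sigma$, the three-step plan and the collapsing of repeated factors come from~\cite{J15}, and the conditions in Lemma~\ref{lem:flat} are close to claims proved there. Step~A adapts an argument of Jackson and Lee~\cite[\S3.1]{JL}. Step~C is the standard method of removing critical pairs; see~\cite{J15,S15}. For the history of the chain pattern underlying~$\Sigma$, and a description of unbroken chains by their two-letter restrictions, see O.~Sapir~\cite{S25}. The first half of Lemma~\ref{lem:bound} parallels the fact that the minimal permutations outside a substitution-closed class are simple~\cite{AA}. Apart from Birkhoff's completeness theorem, everything we use is proved below.

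\section{Preliminaries}

Words are elements of the free monoid $\sA^*$ on a countably infinite alphabet, and $1$ is the empty word. A \emph{substitution} is an endomorphism of~$\sA^*$, written on the right. For a set~$X$ of letters, the \emph{restriction} $\bw[X]$ is obtained from~$\bw$ by deleting all letters outside~$X$. A monoid that satisfies $\bu\approx\bv$ also satisfies $\bu[X]\approx\bv[X]$. The $i$th occurrence of a letter~$a$ in a word is denoted by~${}_ia$.

A word is \emph{$2$-limited} if no letter occurs in it more than twice. A nonempty factor of a word is \emph{repeated} if it occurs in two different positions. We call a word \emph{reduced} if it is $2$-limited and has no repeated factor of length~$2$.

To \emph{apply} an identity $\bu\approx\bv$ to a word is to replace a factor $\bu\theta$ by $\bv\theta$, or conversely, where $\theta$ is a substitution. By Birkhoff's completeness theorem, $\bw\approx\bw'$ follows from a system~$\Gamma$ exactly when $\bw$ can be turned into~$\bw'$ by successive applications of members of~$\Gamma$; we then write $\Gamma\vdash\bw\approx\bw'$. A word~$\bw$ is an \emph{isoterm} for a system (or a monoid) if the system implies (or the monoid satisfies) no identity $\bw\approx\bw'$ with $\bw'\neq\bw$. Taking factors and renaming letters both preserve isoterms.

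\subsection{Rees quotients of free monoids}

Given a nonempty set~$\sU$ of words, let $\bM(\sU)$ be the quotient of~$\sA^*$ in which all words that are not factors of members of~$\sU$ are identified with a zero. If $\sU$ is finite, then $\bM(\sU)$ is finite and \emph{nilpotent}: all sufficiently long products of non-identity elements are zero. The following is well known; compare~\cite[Lemma~3.3]{J05b}.

\begin{lem}\label{lem:rees}
Every word in $\sU$ is an isoterm for $\bM(\sU)$. If every word in~$\sU$ is an isoterm for a system~$\Gamma$, then $\bM(\sU)$ satisfies~$\Gamma$.
\end{lem}

\begin{proof}
The quotient map identifies a word of~$\sU$ with no other word, which gives the first statement. For the second, let $\bu\approx\bv$ belong to~$\Gamma$ and let $\theta$ be a substitution. If either of $\bu\theta,\bv\theta$ is a factor of a word in~$\sU$, then it is an isoterm for~$\Gamma$, so $\bu\theta=\bv\theta$. Otherwise both are zero in $\bM(\sU)$.
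\end{proof}

\section{An infinite irredundant basis for a finite monoid}

For $n\geq1$ put
\[
\bc_n=x_0\,z\,(x_1x_0)(x_2x_1)\cdots(x_nx_{n-1})\,z\,x_n .
\]
Each letter of $\bc_n$ occurs exactly twice. Let $\bw_n$ and $\bw_n'$ be obtained from~$\bc_n$ by replacing $z$ with $z_1xyz_2$ and with $z_1yxz_2$, respectively. Jackson's system is
\[
\Sigma=\Sigma_0\cup\{\bw_n\approx\bw_n'\mid n\geq2\},
\]
where
\[
\Sigma_0=\{xt_1xt_2x\approx x^3t_1t_2,\quad x^3t_1t_2\approx t_1t_2x^3,\quad x^3\approx x^4\}.
\]
Let $\sW$ be the set of all isoterms for~$\Sigma$ over a fixed set of 13 letters. The identities in~$\Sigma_0$ can lengthen any word that is not $2$-limited, so $\sW$ is finite. By Lemma~\ref{lem:rees}, the finite nilpotent monoid $\bM(\sW)$ satisfies~$\Sigma$. There are three steps.
\begin{itemize}
\item[(A)] The system $\Sigma$ is irredundant.
\item[(B)] Obstructions to applying the identities $\bw_n\approx\bw_n'$ have bounded size.
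\item[(C)] Every identity of $\bM(\sW)$ follows from~$\Sigma$.
\end{itemize}

An identity in $\Sigma_0$ applies to a $2$-limited word only if $x$ is erased, and then it changes nothing. Also, $\bw_n'$ is just $\bw_n$ with $x$ and~$y$ interchanged. This gives the following observation.
\begin{itemize}
\item[$(\dagger)$] If an identity in $\Sigma$ changes a $2$-limited word, then the identity is some $\bw_n\approx\bw_n'$, and the word has a factor $\bw_n\theta$ with $x\theta\neq1$ and $y\theta\neq1$.
\end{itemize}
Here $(z_1xyz_2)\theta$ is a repeated factor of length at least~$2$. In particular, \emph{every reduced word is an isoterm for~$\Sigma$}.

\subsection{Step A}

\begin{lem}\label{lem:irr}
No identity in $\Sigma$ follows from the others.
\end{lem}

\begin{proof}
Only $x^3\approx x^4$ can change the length of a word. Only the first identity of~$\Sigma_0$ can change $xt_1xt_2x$, since this word has no nonempty cube and no repeated factor of length~$2$. If an identity other than the second one of~$\Sigma_0$ changes a word $tx^k$, then it rewrites a factor whose first letter occurs again, and hence a power of~$x$. So the second identity is needed to derive $tx^3\approx x^3t$.

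Now fix $m\geq2$ and put $\bz=z_1xyz_2$. We show that only $\bw_m\approx\bw_m'$ can change~$\bw_m$. By~$(\dagger)$, it is enough to assume that $\bw_n\theta$ is a factor of~$\bw_m$ with $|\bz\theta|\geq2$, and to deduce that $n=m$.

The word $\bc_m$ is reduced, so every repeated factor of~$\bw_m$ is a letter or a factor of~$\bz$. Thus the two copies of $\bz\theta$ lie in the two copies of~$\bz$, and $\bw_n\theta$ contains ${}_2x_0$ and~${}_1x_m$. No letter occurs just once in $\bw_n\theta$, so $\bw_n\theta=\bw_m$. Each $x_i\theta$ is empty or repeated, so comparing ends gives $x_0\theta=x_0$ and $x_n\theta=x_m$, and then $\bz\theta=\bz$. Cancelling these leaves
\[
\bigl((x_1x_0)\cdots(x_nx_{n-1})\bigr)\theta=(x_1x_0)\cdots(x_mx_{m-1}).
\]
Suppose that $\theta$ fixes $x_0,\dots,x_{i-1}$, where $1\leq i\leq\min(m,n)$, and cancel the first $i-1$ brackets on each side. The left side now begins with $(x_i\theta)x_{i-1}$. The right side begins with $x_ix_{i-1}$ and contains no other~$x_{i-1}$. Hence $x_i\theta=x_i$, and by induction $\theta$ fixes $x_{\min(m,n)}$. If $n<m$, this contradicts $x_n\theta=x_m$. If $n>m$, then $x_m\theta=x_n\theta=x_m$ gives four occurrences of~$x_m$ in~$\bw_m$. So $n=m$.
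\end{proof}

\subsection{Step B}

A \emph{marked word} is a $2$-limited word
\[
\bp=\bp_1\,z\,\bp_2\,z\,\bp_3
\]
in which $x$ and $y$ do not occur. Its \emph{inner} letters are those that occur in~$\bp_2$, and its \emph{marked restrictions} are the words $\bp[X]$ with $z\in X$. The letter~$z$ stands for a pair that we hope to interchange, and we write $\widehat\bp=\bp_1xy\bp_2xy\bp_3$.

Call $\bp$ \emph{good} if it has a factor $\bc_n\theta$ such that $z$ occurs in~$z\theta$, and \emph{bad} otherwise. One can always take $n\geq2$ here, because $\bc_1=(x_0zx_1)^2$ is the image of~$\bc_2$ under the substitution that erases every~$x_i$ and sends $z$ to $x_0zx_1$. Write $z\theta=\br z\bs$, and apply $\bw_n\approx\bw_n'$ with $x_i\mapsto x_i\theta$, $z_1\mapsto\br$, $z_2\mapsto\bs$ and with $x,y$ fixed. This shows that
\begin{equation}\label{eq:swap}
\Sigma\vdash\bp_1xy\bp_2xy\bp_3\approx\bp_1yx\bp_2yx\bp_3\qquad\text{whenever $\bp$ is good.}
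\end{equation}

Call $\bp$ \emph{flat} if it has a factor $\bc_n\theta$ with $z\theta=z$ and $|x_i\theta|\leq1$ for all~$i$. Flat words are good, and they are easy to recognise.

\begin{lem}\label{lem:flat}
A marked word $\bp$ is flat if and only if the following hold.
\begin{itemize}
\item[\textup{(F1)}] Every inner letter occurs twice in~$\bp$, and any occurrence of it outside~$\bp_2$ is at the end of~$\bp_1$ or at the start of~$\bp_3$.
\item[\textup{(F2)}] There are no inner letters $a,b$ with $\bp[a,b]=abba$.
\item[\textup{(F3)}] There are no inner letters $a,b,c$ with $\bp[a,b,c]=abcabc$.
\end{itemize}
Consequently, a marked word that is not flat has a marked restriction in at most four letters that is not flat.
\end{lem}

\begin{proof}
The conditions hold in~$\bc_n$, since $\bc_n[x_i,x_j]$ is $x_ix_jx_ix_j$ for $j=i+1$ and $x_i^2x_j^2$ for $j>i+1$. A flat word is $2$-limited, so it arises from some~$\bc_n$ by deleting some of the~$x_i$, renaming the rest injectively, and attaching a prefix and a suffix in new letters. These operations preserve the conditions.

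Conversely, assume (F1)--(F3). If $\bp_2=1$, erase every~$x_i$. Otherwise list the inner letters as $a_1,\dots,a_m$ in order of first occurrence in~$\bp$. By~(F2) their second occurrences come in the same order, and then by~(F3) ${}_2a_i$ precedes ${}_1a_{i+2}$. So both of ${}_1a_{i+1},{}_2a_i$ precede both of ${}_1a_{i+2},{}_2a_{i+1}$, which means that
\[
\bp[a_1,\dots,a_m]=a_1\,\be_1\cdots\be_{m-1}\,a_m,\qquad \be_i\in\{a_{i+1}a_i,\ a_ia_{i+1}\}.
\]
By (F1) this word equals $\br\bp_2\bs$, where $\br\in\{1,a_1\}$ is a suffix of~$\bp_1$ and $\bs\in\{1,a_m\}$ is a prefix of~$\bp_3$. In the sequence $a_1,\dots,a_m$, insert a term~$1$ between $a_i$ and~$a_{i+1}$ whenever $\be_i=a_ia_{i+1}$. Also put a~$1$ at the front if $\br=1$, and at the end if $\bs=1$. The resulting sequence $\bb_0,\dots,\bb_n$ has $\bb_0=\br$, $\bb_n=\bs$ and
\[
\bb_0(\bb_1\bb_0)\cdots(\bb_n\bb_{n-1})\bb_n=\br\bp_2\bs .
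\]
So the substitution $x_i\mapsto\bb_i$, $z\mapsto z$ sends $\bc_n$ to the factor $\br z\bp_2z\bs$ of~$\bp$.

Finally, a failure of (F1) is witnessed by~$z$, an inner letter and, if necessary, a letter separating its outer occurrence from the nearer~$z$. A failure of (F2) or~(F3) is witnessed by~$z$ and at most three inner letters.
\end{proof}

\begin{lem}\label{lem:bound}
Every bad marked word has a marked restriction that is bad, is reduced, and involves at most $12$ letters.
\end{lem}

\begin{proof}
Let $\bp$ be a bad marked restriction with as few letters as possible.

Suppose that $\bp$ has a repeated factor~$ab$. As $\bp$ is $2$-limited, $a\neq b$ and these letters occur nowhere else. Delete one of $a,b$, choosing one different from~$z$. The result is good, by minimality. Substituting $ab$ for the surviving letter recovers~$\bp$ and preserves goodness, a contradiction. So $\bp$ is reduced.

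Since $\bp$ is not flat, Lemma~\ref{lem:flat} gives a set $X\ni z$ of at most four letters such that $\bp[X]$ is not flat. Form $Y$ by adding to~$X$ every letter that immediately follows an occurrence in~$\bp$ of a letter of~$X$. Then $|Y|\leq4+2\cdot4=12$. We show that $\bp[Y]$ is bad, so that $\bp=\bp[Y]$ by minimality.

Occurrences of letters of~$X$ have the same right-hand neighbours in $\bp[Y]$ as in the reduced word~$\bp$. Therefore \emph{a repeated factor of $\bp[Y]$ can contain a letter of~$X$ only in its last position}. Suppose that $\bp[Y]$ has a factor $\bc_n\theta$ with $z$ occurring in~$z\theta$. Each of $z\theta,x_0\theta,\dots,x_n\theta$ is empty or repeated, so its restriction to~$X$ has length at most~$1$. Restricting to~$X$ thus shows that $\bp[X]$ is flat, a contradiction.
\end{proof}

\begin{lem}\label{lem:hat}
If the marked word $\bp$ is reduced and bad, then $\widehat\bp$ is an isoterm for~$\Sigma$.
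\end{lem}

\begin{proof}
As $\bp$ is reduced, the only repeated factor of~$\widehat\bp$ of length at least~$2$ is~$xy$. If $\widehat\bp$ were not an isoterm, then by~$(\dagger)$ it would have a factor $\bw_n\theta$ with $(z_1xyz_2)\theta=xy$. Replacing both copies of~$xy$ by~$z$ would show that $\bp$ is good.
\end{proof}

\subsection{Step C}

\begin{lem}\label{lem:basis}
Let $\bM$ be a monoid that satisfies $\Sigma$ and has the following properties.
\begin{itemize}
\item[\textup{(I)}] The reduced words in at most two letters are isoterms for~$\bM$, as are the following reduced words and their reverses\textup:
\begin{equation}\label{eq:five}
xcyxy,\quad cxcyxy,\quad xccyxy,\quad xcycxy,\quad xcyxyc.
\end{equation}
\item[\textup{(II)}] Every bad marked word has a marked restriction $\bq$ such that $\widehat\bq$ is an isoterm for~$\bM$.
\end{itemize}
Then $\Sigma$ is a basis for the identities of~$\bM$.
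\end{lem}

\begin{proof}
Let $\bM$ satisfy $\bu\approx\bv$. Since $1,x,x^2$ are isoterms, each letter either occurs at least three times on both sides, or occurs equally often and at most twice on both sides. Let $a_1,\dots,a_k$ be the letters of the first kind and $X$ the set of the others. With~$\Sigma_0$ we can gather three occurrences of a letter into a cube, move the cube freely, and let it absorb any further occurrences. This turns $\bu$ and~$\bv$ into $a_1^3\cdots a_k^3\,\bu[X]$ and $a_1^3\cdots a_k^3\,\bv[X]$. So we may assume that $\bu$ and~$\bv$ are $2$-limited rearrangements of each other.

An \emph{inversion} is a pair of occurrences $\{{}_ia,{}_jb\}$ that come in opposite orders in $\bu$ and~$\bv$. We derive $\bu\approx\bv$ by induction on the number of inversions. If there are none, then $\bu=\bv$. Otherwise some inversion consists of occurrences that are adjacent in~$\bu$. Rename letters so that these are occurrences of $x$ and~$y$, and so that $z$ does not occur. Then $\bu[x,y]\neq\bv[x,y]$, and so
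\begin{itemize}
\item[$(\ddagger)$] no restriction of $\bu$ or $\bv$ that retains $x$ and $y$ is an isoterm for~$\bM$.
\end{itemize}
By (I), neither $\bu[x,y]$ nor $\bv[x,y]$ is reduced, so we may assume that they are $xyxy$ and $yxyx$, respectively. The inversions between $x$ and~$y$ are then $\{{}_1x,{}_1y\}$ and $\{{}_2x,{}_2y\}$, and one of these pairs is adjacent in~$\bu$. If a letter~$c$ separated the other pair, then up to renaming and reversal $\bu[x,y,c]$ would be one of the words~\eqref{eq:five}, contrary to~$(\ddagger)$.

Hence $\bu=\widehat\bp$ for a marked word~$\bp$, which is good by (II) and~$(\ddagger)$. By~\eqref{eq:swap}, $\Sigma\vdash\bu\approx\bu'$, where $\bu'$ results from replacing both copies of~$xy$ by~$yx$. The identity $\bu'\approx\bv$ holds in~$\bM$ and has two fewer inversions, which completes the induction.
\end{proof}

\begin{thm}\label{thm:main}
The infinite system $\Sigma$ is an irredundant basis for the monoid identities of the finite nilpotent monoid $\bM(\sW)$.
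\end{thm}

\begin{proof}
By Lemma~\ref{lem:rees}, $\bM(\sW)$ satisfies~$\Sigma$, and every isoterm for~$\Sigma$ in at most 13 letters is an isoterm for $\bM(\sW)$. So (I) follows from~$(\dagger)$, and (II) from Lemmas~\ref{lem:bound} and~\ref{lem:hat}. Now apply Lemmas~\ref{lem:basis} and~\ref{lem:irr}.
\end{proof}

\section{Supplement: the original 37 words}

Up to renaming letters, the set $\sV$ of~\cite{J15} consists of the reduced words $xxyy$, $xyzyxz$, $zxyzyx$ and the words~$\widehat\bq$, where $\bq$ or its reverse appears below. We call such words~$\bq$ \emph{listed}.
\begin{itemize}
\item[(V1)] $abzaz$, \ $babzaz$, \ $abbzaz$, \ $abzbaz$, \ $abzazb$;
\item[(V2)] $zabbaz$, \ $azbcbacz$, \ $azbbcacz$, \ $azbbaccz$, \ $azbbaczc$;
\item[(V3)] $abzacbcz$, \ $abzacbdzcd$, \ $abzacbddzc$;
\item[(V4)] $azbcabzc$, \ $azbcabdcdz$, \ $azbcabdczd$;
\item[(V5)] $zabcadbecdez$;
\item[(V6)] $zdcdabcaebez$, \ $dzcdabcaebez$, \ $dzcdabcaebze$.
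\end{itemize}

\begin{thm}[Jackson~\cite{J15}]
The monoid $\bM(\sV)$ also has $\Sigma$ as a basis.
\end{thm}

\begin{proof}
Every listed word is reduced. Rows (V1) and~(V3) violate~(F1), row~(V2) violates~(F2), and the other rows violate~(F3). A reduced good word is flat, since its repeated factors are letters. So the listed words are bad, and $\bM(\sV)$ satisfies~$\Sigma$ by $(\dagger)$ and Lemmas~\ref{lem:hat} and~\ref{lem:rees}.

We apply Lemma~\ref{lem:basis}. The two sides of an identity of $\bM(\sV)$ involve the same letters, and $z\mapsto xy$ is injective on words without $x$ and~$y$. So the listed words are themselves isoterms for $\bM(\sV)$. Up to renaming, (V1) is~\eqref{eq:five}, and each reduced word in at most two letters is a factor of $xxyy$, $zabbaz$ or $abzaz$. This gives~(I).

For (II), note that $xyaxy$ is a factor of the isoterm $abxyaxy$. By Lemma~\ref{lem:bound}, it is therefore enough to show that a reduced marked word~$\bp$ satisfies (F1)--(F3) if, up to renaming letters other than~$z$, none of its marked restrictions is listed or equals~$zaz$. This hypothesis is left--right symmetric. It implies that inner letters occur twice and, by~(V1), that
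\begin{itemize}
\item[$(*)$] if an inner letter $a$ precedes a letter $b$ in~$\bp_1$, then $\bp[a,b,z]=abzabz$.
\end{itemize}

\emph{Condition} (F2). Suppose that $\bp[a,b]=abba$ with $a,b$ inner. As $zabbaz$ is listed, symmetry and~$(*)$ let us assume that $\bp[a,b,z]=azbbaz$ and that $\bp_1$ ends in~$a$. The last letter~$c$ of~$\bp_2$ is not~$a$, because $\bp$ is reduced, and it does not occur in~$\bp_1$, by~$(*)$. The five remaining positions for its other occurrence give restrictions equal to the five words of~(V2). So (F2) holds, and first and second occurrences define the same order~$\prec$ on inner letters.

\emph{Condition} (F1). If this fails, then by symmetry and~$(*)$ we may assume that $\bp_1$ ends in~$ab$ and $\bp[a,b,z]=abzabz$. As $\bp$ is reduced, some letter~$c$ occurs between ${}_2a$ and~${}_2b$, and some~$d$ between ${}_2b$ and~${}_2z$. Since $a,b$ are consecutive under~$\prec$, this occurrence of~$c$ is its first, and $b\prec c$. As $abzacbcz$ is listed, ${}_2c$ lies in~$\bp_3$, so $d\neq c$. If $d\prec c$, then $\bp[b,c,d,z]=bzdcbdzc$, a renaming of the first word of~(V4). If $c\prec d$, then $\bp[a,b,c,d,z]=abzacbdzcd$, which is in~(V3). So (F1) holds.

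\emph{Condition} (F3). Call inner letters $a,b,c$ a \emph{triangle} if $\bp[a,b,c]=abcabc$. In that case $a$ and the next two letters under~$\prec$ also form a triangle. If consecutive letters $a,b$ with $\bp[a,b]=abab$ lie wholly in~$\bp_2$, then, as $\bp$ is reduced, some inner letter~$d$ \emph{splits} them: $\bp[a,b,d]$ is $dadbab$ or $abadbd$.

Suppose that $a,b,c$ is a triangle of consecutive letters and that $a$ occurs in~$\bp_1$. As $azbcabzc$ is listed, $b$ and~$c$ lie wholly in~$\bp_2$. A letter~$d$ splitting them cannot satisfy $d\prec a$, so it gives one of the other two words of~(V4). By symmetry, every triangle therefore lies wholly in~$\bp_2$.

Finally, let $a,b,c$ be any triangle of consecutive letters, let $d$ split $a,b$, and let $e$ split $b,c$. Then $\bp[a,b,c,d,e]$ is one of
\[
abcadbecde,\quad eabecadbcd,\quad deadbecabc,\quad dadbcabece.
\]
The first three are renamings of one another and have every letter in a triangle, so they give~(V5). The last is a renaming of $dcdabcaebe$, and by~(F1) it gives a word of~(V6) or a reverse of one. So there are no triangles, and (F3) holds.
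\end{proof}

\end{document}
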